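\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Tm}{T_{\max}}

\begin{document}

\title[Sharp criteria for a cross-attraction system]
{A short proof of the sharp mass criteria for a degenerate cross-attraction system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A parabolic-elliptic chemotaxis system for two mutually attracting species with porous medium diffusion is studied in $\R^d$, $d\geq3$. Carrillo and Lin found sharp criteria separating global existence from blow-up on and below two critical curves of exponents, including a critical mass curve at the point where these curves meet. We give a short proof of their criteria. One quadratic truncation estimate, applied directly to the weak solution, bounds the supremum of each density by a power of the supremum of the other. It replaces both the coupled $L^l$ estimates and the Moser iteration. The proof also gives bounds that are uniform in time, and blow-up for a larger set of exponents.
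\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the two-species chemotaxis system
\begin{equation}\label{system}
\begin{cases}
\partial_tu_i=\Delta u_i^{m_i}-\nabla\cdot(u_i\nabla v_j), & x\in\R^d,\ t>0,\\[1mm]
-\Delta v_j=u_j, & x\in\R^d,\ t>0,\\[1mm]
u_i(x,0)=u_i^0(x), & x\in\R^d,
\end{cases}
\end{equation}
where $d\geq3$, $m_1,m_2>1$ and $\{i,j\}=\{1,2\}$. Each population moves towards a chemical released by the other, as tumor cells and macrophages do in the model of \cite{KPE}. The signals are $v_j=\mathcal K*u_j$, where $\mathcal K(x)=c_d|x|^{2-d}$ and $c_d$ is normalized by $-\Delta\mathcal K=\delta_0$.

For $m_1=m_2=m$ and $u_1=u_2$, \eqref{system} is the Keller-Segel model \cite{KS} with nonlinear diffusion. Its behavior changes at
\[
m^*:=2-2/d.
\]
Solutions are global for $m>m^*$ and may blow up for $m<m^*$ \cite{Su}. At $m=m^*$ there is a critical mass \cite{BCL}. For $2d/(d+2)<m<m^*$, data of small free energy are classified by the size of a Lebesgue norm \cite{CW}.

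For two species the free energy is
\[
\F[h_1,h_2]=\E_1[h_1]+\E_2[h_2]-c_d\HH[h_1,h_2],
\]
where
\[
\E_i[h]=\frac{\|h\|_{m_i}^{m_i}}{m_i-1},\qquad
\HH[h_1,h_2]=\iint_{\R^d\times\R^d}\frac{h_1(x)h_2(y)}{|x-y|^{d-2}}\,dxdy.
\]
Carrillo and Lin \cite{CL1} showed that $m^*$ is replaced by two critical curves $m_1m_2+2m_i/d=m_1+m_2$, $i=1,2$, which meet at $(m^*,m^*)$. In \cite{CL2} they obtained sharp criteria in the region
\begin{equation}\label{region}
0<\rho:=1+\frac2d-\frac1{m_1}-\frac1{m_2}\leq\frac2d\Big(1-\frac1{m_i}\Big),\qquad i=1,2,
\end{equation}
which is written there as $p\geq1$, $q\geq1$, $r>1$. The borderline $\rho=0$ is treated by Bian \cite{Bi1}.

The hard step is to pass from the $L^{m_i}$ bounds supplied by the free energy to $L^\infty$ bounds. In \cite{CL1,CL2} this takes coupled $L^{l_1}\times L^{l_2}$ estimates for a regularized system, with four auxiliary exponents subject to a list of constraints, and then a Moser iteration quoted from other work. Papers on related systems also use $L^l$ estimates followed by Moser iteration \cite{CU,Ul,Bi2}. Our purpose is to prove the criteria of \cite{CL2} without these two steps.

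\medskip
\noindent\textbf{Main results.} The initial data are assumed to satisfy
\begin{equation}\label{data}
0\leq u_i^0\in L^1(\R^d;(1+|x|^2)dx)\cap L^\infty(\R^d)\cap H^1(\R^d),\qquad M_i:=\|u_i^0\|_1>0.
\end{equation}
We write $\F_0=\F[u_1^0,u_2^0]$ and $\mathcal S_0=\int_{\R^d}|x|^2(u_1^0+u_2^0)\,dx$.

\begin{definition}\label{def}
A pair of non-negative functions $(u_1,u_2)$ is a free energy solution on $[0,\Tm)$ if the following hold for each $T<\Tm$.
\begin{enumerate}
\item[(i)] $u_i\in C([0,T];L^1(\R^d))\cap L^\infty(\R^d\times(0,T))$, $\|u_i(t)\|_1=M_i$, and $u_i^{m_i}$ and $u_i^{m_i-1/2}$ belong to $L^2(0,T;H^1(\R^d))$.
\item[(ii)] \eqref{system} holds in the sense of distributions, with $u_i(0)=u_i^0$.
\item[(iii)] For $t\leq T$,
\[
\F[u_1(t),u_2(t)]+\sum_{i=1}^2\int_0^t\!\!\int_{\R^d}u_i\Big|\frac{m_i}{m_i-1}\nabla u_i^{m_i-1}-\nabla v_j\Big|^2\leq\F_0.
\]
\end{enumerate}
\end{definition}

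From (iii) we use only $\F[u_1(t),u_2(t)]\leq\F_0$. The theorems of \cite{CL2} are stated for the solution given by the local theory \cite[Section 2]{CL1}: for data \eqref{data} there is a free energy solution on an interval $[0,\Tm)$ such that
\begin{equation}\label{alternative}
\Tm=\infty\qquad\text{or}\qquad\lim_{t\to\Tm}\big(\|u_1(t)\|_\infty+\|u_2(t)\|_\infty\big)=\infty.
\end{equation}
We work in the same setting. Apart from this, we quote only the Sobolev and Hardy-Littlewood-Sobolev inequalities, with non-sharp constants.

Fix any $\alpha_1,\alpha_2>0$ (the numbers $\alpha,\beta$ of \cite{CL2}) with
\begin{equation}\label{alpha}
\sum_{i=1}^2\Big(1-\frac1{m_i}\Big)\alpha_i=\rho,\qquad\text{and put}\quad a_i=\frac{1-\alpha_i}{m_i},\quad s=a_1+a_2.
\end{equation}
With suprema taken over non-zero $0\leq h_i\in L^1(\R^d)\cap L^{m_i}(\R^d)$, let
\[
\Lambda=\sup\frac{\HH[h_1,h_2]}{\prod_i\|h_i\|_1^{\alpha_i}\|h_i\|_{m_i}^{1-\alpha_i}},\qquad
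K=c_d\Lambda\prod_{i=1}^2M_i^{\alpha_i}(m_i-1)^{a_i}.
\]
Lemma \ref{lem:HLS} shows that $\Lambda<\infty$, and that $s>1$ unless $m_1=m_2=m^*$. When $s>1$ we set
\[
H_*=\big(Ka_1^{a_1}a_2^{a_2}\big)^{-1/(s-1)}.
\]

\begin{theorem}\label{thm1}
Assume \eqref{region}, \eqref{data}, $(m_1,m_2)\neq(m^*,m^*)$ and $\F_0<(s-1)H_*$.
\begin{enumerate}
\item[(i)] If $\E_1[u_1^0]+\E_2[u_2^0]<sH_*$, then $\Tm=\infty$ and $u_1,u_2$ are bounded on $\R^d\times(0,\infty)$.
\item[(ii)] If $\E_1[u_1^0]+\E_2[u_2^0]>sH_*$ and $\max\{m_1,m_2\}\leq m^*$, then
\[
\Tm\leq\frac{\mathcal S_0}{2(d-2)\big((s-1)H_*-\F_0\big)}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\rm
This contains \cite[Theorem 1.2]{CL2}, whose hypotheses involve an extra parameter $\theta$. They are converted to the present form in Remark \ref{rem:theta}. Part (ii) is proved there under the condition
\[
\max\{m_1,m_2\}\leq m^*-(m^*-1)(1-1/s).
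\]
The right-hand side is less than $m^*$, and by \eqref{identities} below it equals the weighted mean $(a_1m_1+a_2m_2)/s$. Thus that condition holds only for $m_1=m_2$, whereas (ii) allows unequal exponents.
\end{remark}

At the intersection point only the masses enter the criterion. Following \cite{CL2}, let $\theta_0=M_1^{m^*}/(M_1^{m^*}+M_2^{m^*})$ and
\begin{gather*}
\Pi^*_{\theta_0}=\sup\frac{\HH[h_1,h_2]}{\|h_1\|_1\|h_2\|_1\big[\theta_0\|h_1\|_1^{-m^*}\|h_1\|_{m^*}^{m^*}+(1-\theta_0)\|h_2\|_1^{-m^*}\|h_2\|_{m^*}^{m^*}\big]},\\
\Sigma(\boldsymbol M)=c_d(m^*-1)\Pi^*_{\theta_0}\frac{M_1M_2}{M_1^{m^*}+M_2^{m^*}}.
\end{gather*}

\begin{theorem}\label{thm2}
Let $m_1=m_2=m^*$ and $M_1,M_2>0$.
\begin{enumerate}
\item[(i)] If $\Sigma(\boldsymbol M)<1$, then for all data \eqref{data} with these masses $\Tm=\infty$ and $u_1,u_2$ are bounded on $\R^d\times(0,\infty)$.
\item[(ii)] If $\Sigma(\boldsymbol M)>1$, there are data \eqref{data} with these masses and $\F_0<0$. For all such data $\Tm\leq\mathcal S_0/(2(d-2)|\F_0|)$.
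\end{enumerate}
\end{theorem}

\begin{remark}\rm
This is the main theorem of \cite{CL2}, Theorem 1.4 there. Its part (ii) is worded without a quantifier on the data. What is proved in \cite[Lemma 5.3 and Section 5]{CL2} is that blowing-up data with the given masses exist, and that is the statement above. Blow-up for \emph{every} datum with $\Sigma(\boldsymbol M)>1$ is proved neither there nor here.
\end{remark}

The simplification comes from the estimate
\[
N_i^{(1+2/d)m_i-1}\leq C(1+N_j),\qquad N_i=\sup_{t\leq T}\|u_i(t)\|_\infty,
\]
which holds whenever $\|u_i\|_{m_i}$ is bounded. To prove it we look only at levels between $N_i/4$ and $N_i/2$. Above these levels the diffusion is non-degenerate, and the other species enters only through the number $N_j$. The product of the two exponents exceeds $1$ exactly when $\rho>0$, so the two estimates close.

The tools are classical. The level set method is that of De Giorgi and Stampacchia, and Step 2 of Lemma \ref{lem:sup} is a form of \cite[Lemme 4.1]{St} in which an infimum takes the place of the induction. Truncations were used in chemotaxis in \cite{JL,CC}, and De Giorgi's method in \cite{PV,AAG,DFZ}. Bounding a supremum by a smaller power of itself is familiar from semigroup arguments, see \cite{BBTW}. The energy and second moment arguments follow the plan of \cite{BCL,CW,CL2}. We keep the two entropies $\E_i$ apart instead of adding them, which removes $\theta$ and widens the blow-up range. Thresholds for each component separately also appear in \cite{Bi1}, for $\rho=0$. The optimizers constructed in \cite[Section 2]{CL2} are not needed.

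Section \ref{sec:HLS} contains the bounds for the free energy, and Section \ref{sec:bound} the $L^\infty$ estimate. Global existence is deduced in Section \ref{sec:global} and blow-up in Section \ref{sec:blowup}.

\section{Hardy-Littlewood-Sobolev bounds for the free energy}\label{sec:HLS}

The Hardy-Littlewood-Sobolev inequality \cite[Theorem 4.3]{LL} states that
\begin{equation}\label{HLS}
|\HH[h_1,h_2]|\leq C\|h_1\|_{r_1}\|h_2\|_{r_2}\qquad\text{if } r_1,r_2>1,\quad\frac1{r_1}+\frac1{r_2}=1+\frac2d.
\end{equation}
Call $(h_1,h_2)$ \emph{admissible} if $0\leq h_i\in L^1(\R^d)\cap L^{m_i}(\R^d)$ and $\|h_i\|_1=M_i$.

\begin{lemma}\label{lem:HLS}
Assume \eqref{region}. Then $0<a_i<1$ and $s\geq1$, with $s=1$ only for $m_1=m_2=m^*$. Moreover $\Lambda<\infty$, and admissible pairs satisfy
\begin{equation}\label{HK}
c_d\HH[h_1,h_2]\leq K\,\E_1[h_1]^{a_1}\E_2[h_2]^{a_2}.
\end{equation}
\end{lemma}

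\begin{proof}
From \eqref{alpha} we get
\begin{equation}\label{identities}
\alpha_1+\alpha_2+s=1+2/d,\qquad a_1m_1+a_2m_2=s+m^*-1.
\end{equation}
By \eqref{region} and \eqref{alpha}, $\rho\geq\frac d2\rho(\alpha_1+\alpha_2)$. Hence $\alpha_1+\alpha_2\leq2/d$, which gives $0<a_i<1$ and $s\geq1$. If $s=1$, then \eqref{region} is an equality for both $i$, and so $m_1=m_2=m^*$.

Now apply \eqref{HLS} with $1/r_i=\alpha_i+a_i\in(1/m_i,1)$. Since $\|h_i\|_{r_i}\leq\|h_i\|_1^{\alpha_i}\|h_i\|_{m_i}^{1-\alpha_i}$, we have $\Lambda<\infty$. Inequality \eqref{HK} restates the definition of $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:trap}
Under the assumptions of Theorem \ref{thm1}, one of the following holds:
\begin{enumerate}
\item[(a)] $\E_i[u_i(t)]<a_iH_*$ for $i=1,2$ and all $t<\Tm$;
\item[(b)] $\E_i[u_i(t)]>a_iH_*$ for $i=1,2$ and all $t<\Tm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_i(t)=\E_i[u_i(t)]/(a_iH_*)$. These functions are continuous by Definition \ref{def}(i). By \eqref{HK} and the definition of $H_*$,
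\[
s-1>\F_0/H_*\geq a_1x_1+a_2x_2-x_1^{a_1}x_2^{a_2}.
\]
Concavity gives $a_ix_i\geq x_i^{a_i}+a_i-1$. Inserting this, we find
\[
(x_1^{a_1}-1)(x_2^{a_2}-1)>0.
\]
So $x_1-1$ and $x_2-1$ never vanish and have the same sign.
\end{proof}

\begin{lemma}\label{lem:Sigma}
If $m_1=m_2=m^*$, then
\[
\Sigma(\boldsymbol M)=\sup\Big\{\frac{c_d\HH[h_1,h_2]}{\E_1[h_1]+\E_2[h_2]}:\ (h_1,h_2)\text{ admissible}\Big\}.
\]
\end{lemma}

\begin{proof}
The quotient defining $\Pi^*_{\theta_0}$ is unchanged when either $h_i$ is multiplied by a positive number, so we may take $\|h_i\|_1=M_i$. Its denominator then equals $(m^*-1)M_1M_2(\E_1[h_1]+\E_2[h_2])/(M_1^{m^*}+M_2^{m^*})$.
\end{proof}

\begin{remark}\label{rem:theta}\rm
This remark only compares notation and is not used in the proofs. Let $\theta_1=\theta\in(0,1)$ and $\theta_2=1-\theta$. The constants $\kappa_i$ of \cite{CL2} are the positive solutions of $c_d(m_i-1)\theta_i\kappa_i^{m_i}=\kappa_1\kappa_2$. There, $x_0$ is the maximum point of $f(x)=x-\Lambda x^s\prod_i(a_i/(s\theta_i))^{a_i}$. With
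\[
\omega=\frac{\kappa_1\kappa_2}{c_d}\prod_i(\kappa_iM_i)^{\alpha_i/(s-1)},
\]
the energy hypothesis of \cite[Theorem 1.2]{CL2} is $\omega\F_0<f(x_0)$, and the quantity compared with $x_0$ is $\mathcal R=\omega(\E_1[u_1^0]+\E_2[u_2^0])$. Eliminating $\theta_i$ gives
\[
\Big(\frac{x_0}s\Big)^{1-s}=\Lambda\prod_i\Big(\frac{a_i}{\theta_i}\Big)^{a_i}
=\Lambda\Big(\frac{c_d}{\kappa_1\kappa_2}\Big)^s\prod_i\big(a_i(m_i-1)\big)^{a_i}\kappa_i^{1-\alpha_i}=(\omega H_*)^{1-s}.
\]
Thus $x_0=s\omega H_*$ and $f(x_0)=(1-1/s)x_0=(s-1)\omega H_*$. After division by $\omega$, these conditions become those of Theorem \ref{thm1}. In particular, the relation $\mathcal R=x_0$ is independent of $\theta$.
\end{remark}

\section{A sufficient condition for the boundedness of solutions}\label{sec:bound}

Fix a free energy solution and $0<T<\Tm$. By interpolation, $u_i\in C([0,T];L^2(\R^d))$. Since $\nabla\mathcal K\in L^1+L^2$, we have $\nabla v_j\in L^\infty(0,T;L^2(\R^d))$. So the flux $J_i=\nabla u_i^{m_i}-u_i\nabla v_j$ lies in $L^2(\R^d\times(0,T))$, and the weak formulation extends by density to
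\begin{equation}\label{weak}
\int_{\R^d}\big(u_i(t_2)-u_i(t_1)\big)\phi=-\int_{t_1}^{t_2}\!\!\int_{\R^d}J_i\cdot\nabla\phi,\qquad\phi\in H^1(\R^d).
\end{equation}
The first lemma is the result of testing with $(u_i-k)_+$. We justify it by the convexity argument of Alt and Luckhaus \cite{AL}.

\begin{lemma}\label{lem:trunc}
Let $k>0$ and $w=(u_i-k)_+$. Then $w\in L^2(0,T;H^1(\R^d))$, and for $0\leq t_1<t_2\leq T$,
\begin{equation}\label{trunc}
\frac12\|w(t_2)\|_2^2-\frac12\|w(t_1)\|_2^2\leq\int_{t_1}^{t_2}\Big(\int_{\R^d}u_iu_jw\,dx-k^{m_i-1}\|\nabla w\|_2^2\Big)dt.
\end{equation}
\end{lemma}

\begin{proof}
As $k>0$, $w$ is a Lipschitz function of $u_i^{m_i}$ that vanishes at $0$. Hence $w\in L^2(0,T;H^1)$, and $\nabla u_i^{m_i}\cdot\nabla w=m_iu_i^{m_i-1}|\nabla w|^2\geq k^{m_i-1}|\nabla w|^2$. Since $-\Delta v_j=u_j$, for almost every $t$ we also have
\[
\int u_i\nabla v_j\cdot\nabla w=\int\nabla v_j\cdot\nabla\big(\tfrac12w^2+kw\big)=\int u_j\big(\tfrac12w^2+kw\big)\leq\int u_iu_jw.
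\]
It remains to bound the left-hand side of \eqref{trunc} by $-\int_{t_1}^{t_2}\int J_i\cdot\nabla w$. Put $u_i=u_i^0$ and $J_i=0$ for $t<0$. By convexity and \eqref{weak}, for $\tau>0$ and almost every $t$,
\begin{align*}
\tfrac12\|w(t)\|_2^2-\tfrac12\|w(t-\tau)\|_2^2&\leq\int\big(u_i(t)-u_i(t-\tau)\big)w(t)\\
&=-\int\Big(\int_{t-\tau}^tJ_i(\sigma)\,d\sigma\Big)\cdot\nabla w(t).
\end{align*}
Divide by $\tau$, integrate over $(t_1,t_2)$ and let $\tau\to0$. The left-hand side converges because $\|w(t)\|_2$ is continuous. The right-hand side converges because the time averages of $J_i$ tend to $J_i$ in $L^2$.
\end{proof}

Now set
\[
N_i=\sup_{0\leq t\leq T}\|u_i(t)\|_\infty,\qquad L_i=\sup_{0\leq t\leq T}\|u_i(t)\|_{m_i}^{m_i},\qquad e_i=\Big(1+\frac2d\Big)m_i-1.
\]
These numbers are finite and positive.

\begin{lemma}\label{lem:sup}
If $N_i\geq4\|u_i^0\|_\infty$, then $N_i^{e_i}\leq C(d,m_i)L_i^{2/d}N_j$.
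\end{lemma}

\begin{proof}
Write $u,m,N,L$ for $u_i,m_i,N_i,L_i$. The constants $c,C$ depend only on $d$ and $m$. For $0<k<N$ let
\[
\mu(k)=\sup_{0\leq t\leq T}|\{u(t)>k\}|,\qquad\text{so that}\quad0<\mu(k)\leq Lk^{-m}.
\]

\emph{Step 1.} Let $N/4\leq k\leq N/2$ and $w=(u-k)_+$. Then $w(0)=0$. The inequalities of H\"older and Sobolev give
\[
\|w\|_1\leq\mu(k)^{1/2}\|w\|_2,\qquad\|w\|_2\leq\mu(k)^{1/d}\|w\|_{2d/(d-2)}\leq C\mu(k)^{1/d}\|\nabla w\|_2.
\]
So the time integrand in \eqref{trunc} is at most
\[
\|w\|_2\Big(NN_j\,\mu(k)^{1/2}-cN^{m-1}\mu(k)^{-2/d}\|w\|_2\Big).
\]
Put $A=c^{-1}N^{2-m}N_j$. The continuous function $\|w(t)\|_2$ starts from $0$ and cannot increase on an interval where it exceeds $A\mu(k)^{1/2+2/d}$. Therefore it never exceeds this value. By Chebyshev's inequality,
\begin{equation}\label{levels}
(l-k)^2\mu(l)\leq A^2\mu(k)^{1+4/d}\qquad\text{for }N/4\leq k<l\leq N/2.
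\end{equation}

\emph{Step 2.} For $0<\delta\leq N/4$ let $g(\delta)=\delta^{-d/2}\mu(N/2-\delta)$, and let $g_*=\inf g$. Then $g_*\geq(N/4)^{-d/2}\mu(N/2)>0$. With $k=N/2-\delta$ and $l=N/2-\delta/2$, \eqref{levels} gives
\[
g_*\leq g(\delta/2)\leq2^{2+d/2}A^2g(\delta)^{1+4/d}.
\]
Take the infimum over $\delta$, divide by $g_*$ and take square roots. We obtain
\[
1\leq CA\,g_*^{2/d}\leq CA\,g(N/4)^{2/d}\leq CN^{2-m}N_j\cdot N^{-1}\big(LN^{-m}\big)^{2/d}=CL^{2/d}N_jN^{-e_i}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\rho>0$. If $\E_1[u_1(t)]$ and $\E_2[u_2(t)]$ are bounded on $[0,\Tm)$, then $u_1,u_2$ are bounded on $\R^d\times(0,\Tm)$ and $\Tm=\infty$.
\end{lemma}

\begin{proof}
Either $N_i<4\|u_i^0\|_\infty$ or Lemma \ref{lem:sup} applies. In both cases $(1+N_i)^{e_i}\leq C(1+N_j)$, with $C$ independent of $T$. Using this twice, we get
\[
(1+N_i)^{e_1e_2}\leq C(1+N_i).
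\]
Since $e_1e_2=1+(1+2/d)m_1m_2\rho>1$, the numbers $N_i$ are bounded independently of $T$. Then \eqref{alternative} gives $\Tm=\infty$.
\end{proof}

\section{Global existence}\label{sec:global}

By Lemma \ref{lem:criterion}, it is enough to bound the two entropies.

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
Since $s=a_1+a_2$, the hypothesis rules out case (b) of Lemma \ref{lem:trap} at $t=0$. Hence $\E_i[u_i(t)]<a_iH_*$ for all $t<\Tm$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Here $\rho=(d-2)/(d(d-1))>0$. By Lemma \ref{lem:Sigma},
\[
\big(1-\Sigma(\boldsymbol M)\big)\big(\E_1[u_1(t)]+\E_2[u_2(t)]\big)\leq\F[u_1(t),u_2(t)]\leq\F_0,
\]
and Lemma \ref{lem:criterion} applies.
\end{proof}

\section{Finite time blow-up}\label{sec:blowup}

We use the standard second moment argument, in the following form.

\begin{lemma}\label{lem:virial}
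Every free energy solution satisfies, for $t<\Tm$,
\begin{equation}\label{virial}
0\leq\mathcal S_0+2(d-2)\F_0\,t-2d\sum_{i=1}^2(m^*-m_i)\int_0^t\E_i[u_i(\sigma)]\,d\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\R^d)$ with $0\leq\chi\leq1$ and $\chi=1$ near $0$, and put $\phi_R(x)=|x|^2\chi(x/R)$. Use $\phi_R$ in \eqref{weak}, add the two equations and discard the non-negative terms $\int\phi_Ru_i(t)$. Since $\nabla\mathcal K$ is odd, the two drift terms combine, and
\[
0\leq\mathcal S_0+\int_0^t\Big(\sum_i\int u_i^{m_i}\Delta\phi_R-(d-2)c_d\iint Q_R(x,y)\frac{u_1(x)u_2(y)}{|x-y|^{d-2}}\,dxdy\Big)d\sigma,
\]
where $Q_R(x,y)=(\nabla\phi_R(x)-\nabla\phi_R(y))\cdot(x-y)/|x-y|^2$.

The Hessian of $\phi_R$ is bounded uniformly in $R$, and hence so are $\Delta\phi_R$ and $Q_R$. As $R\to\infty$ they tend pointwise to $2d$ and $2$. Also $\|u_i\|_{m_i}$ and $\HH[u_1,u_2]$ are bounded on $[0,t]$. By dominated convergence we may replace the time integrand by
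\[
2d\sum_i(m_i-1)\E_i-2(d-2)c_d\HH=2(d-2)\F-2d\sum_i(m^*-m_i)\E_i.
\]
Finally, $\F\leq\F_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
Now case (b) of Lemma \ref{lem:trap} holds. Since $m_i\leq m^*$, \eqref{identities} gives
\[
d\sum_i(m^*-m_i)\E_i[u_i(t)]\geq dH_*\sum_i(m^*-m_i)a_i=(d-2)(s-1)H_*.
\]
Thus \eqref{virial} yields $2(d-2)\big((s-1)H_*-\F_0\big)t\leq\mathcal S_0$ for all $t<\Tm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
By Lemma \ref{lem:Sigma} there is an admissible pair with $\F[h_1,h_2]<0$. Approximate each $h_i$ in $L^1\cap L^{m^*}$ by non-negative functions in $C_c^\infty(\R^d)$, and multiply these by constants tending to $1$ to restore the mass $M_i$. By \eqref{HLS} and interpolation, $\F$ is continuous on $(L^1\cap L^{m^*})^2$. We therefore obtain data \eqref{data} with masses $M_1,M_2$ and $\F_0<0$. For any such data the sum in \eqref{virial} vanishes, so $2(d-2)|\F_0|\,t\leq\mathcal S_0$ for all $t<\Tm$.
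\end{proof}

\end{document}
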